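\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{/p}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Resultants and $\Zp\times\Zp$ actions on $S^3\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Fowler and Thatcher's homotopy
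  classification of the quotients of $S^3\times S^3$ by free
  $\Zp\times\Zp$ actions. The first $k$-invariant of such a quotient
  is a pair of binary quadratic forms, and we show that their
  resultant, taken modulo fourth powers, is a complete invariant.
  That the $k$-invariant determines the homotopy type is proved by a
  transfer argument, without localization, on $S^n\times S^n$ for all
  odd $n\geq 3$ with $2p\geq n+3$. In particular, the classification
  for $S^3\times S^3$ holds at every odd prime, including $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

For free actions of finite groups on a sphere, one knows both which
groups occur \cite{MTW} and how to tell the quotients apart up to
homotopy (see e.g.\ \cite{Olum}). For a product of two spheres, most
work has concerned the first problem, starting with the bound on the
rank of the group due to Conner \cite{Conner} and Heller
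\cite{Heller}. The second problem was taken up by Thatcher
\cite{Thatcher} for $\Zp$, and by Fowler--Thatcher \cite{FT} for
$\Zp\times\Zp$. They show that for odd $n\geq3$ and $2p>n+3$, a
quotient of $S^n\times S^n$ by a free $\Zp\times\Zp$ action is
determined up to homotopy by its first $k$-invariant
\cite[Theorem~3.3]{FT}. From this they count the homotopy types for
$n=3$ and $p>3$ \cite[Theorem~6.6]{FT}.

Their proof, the only earlier one known to us, has two long steps. The
first builds a homotopy equivalence by localizing at $p$, localizing
away from $p$, and gluing over the rationalization. The second
classifies pairs of quadratic forms by reducing to normal forms case by
case and then, following \cite{CW}, solving the matrix equations
between the normal forms. We keep the outline of \cite{FT} and replace
both steps. For the first, we note that the obstructions to building a
map inject into the cohomology of the universal cover, where they
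vanish because the map already exists there. For the second, we pass
from the pair of forms to its Jacobian, a \emph{single} quadratic form
whose discriminant is the resultant of the pair. No result of
\cite{FT} or \cite{Thatcher} is assumed.

Section~\ref{section:cohomology} records the small part of the
cohomology of $\Zp\times\Zp$ that is needed, and
Section~\ref{section:homotopy} proves that the $k$-invariant determines
the homotopy type. In Section~\ref{section:restriction} we see that the
resultant of the $k$-invariant is never zero, and in
Section~\ref{section:constructions} that for $n=3$ it takes every
nonzero value. Section~\ref{section:classification} then gives the main
result.

\begin{maintheorem}
  Let $p$ be an odd prime. The resultant of the first $k$-invariant
  gives a bijection from the set of homotopy types of quotients of
  $S^3\times S^3$ by free $\Zp\times\Zp$ actions to
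  $\F_p^\times/(\F_p^\times)^4$. The number of homotopy types is
  therefore four for $p\equiv1\bmod4$ and two for $p\equiv3\bmod4$.
\end{maintheorem}

The case $p=3$, which is excluded in \cite{FT}, needs no separate
treatment. We close in Section~\ref{section:lens} by locating the
products of lens spaces in this classification.

\section{The even cohomology of $\Zp\times\Zp$}
\label{section:cohomology}

Throughout, $p$ is an odd prime, $G=\Zp\times\Zp$, and
$\zeta=e^{2\pi i/p}$. Cohomology is integral unless coefficients are
shown.

The first Chern class identifies $\Hom(G,S^1)$ with $H^2(G)$. Let $a$
and $b$ be the classes of the characters $(s,t)\mapsto\zeta^s$ and
$(s,t)\mapsto\zeta^t$. The ring $H^*(\Zp)=\Z[a]/(pa)$ lies in even
degrees, so the Tor terms in the K\"unneth formula for $G$ lie in odd
degrees. Hence
\[
  H^{2j}(G)=V_j:=\{\text{forms of degree $j$ in }\F_p[a,b]\}
  \qquad (j\geq1),
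\]
and cup product is multiplication of forms. The group $\Aut(G)$ acts
on forms by the linear substitutions $F\mapsto F\circ B$, and every
$B\in\GL_2(\F_p)$ occurs.

\section{Homotopy equivalence and the transfer}
\label{section:homotopy}

Let $n=2m-1\geq3$ and $M=S^n\times S^n$. The two factors give a basis
of $\pi_n(M)=H_n(M)=\Z^2$, and we write $\alpha_1,\alpha_2$ for the
dual basis of $H^n(M)$. Let $G$ act freely on $M$ by homeomorphisms.
The quotient $X$ is a closed topological $2n$-manifold. It has the
homotopy type of a CW complex \cite{Milnor}, so obstruction theory
applies to it.

An element $g\neq1$ of $G$ has odd order, so it preserves orientation.
It has no fixed point, so its Lefschetz number $2-\tr(g\,|\,H_n(M))$ is
zero. A $2\times2$ matrix of finite order and trace $2$ is the
identity. Thus $G$ acts trivially on $H_*(M)$, and $X$ is orientable.

We have $\pi_1(X)=G$, and $\pi_i(X)=\pi_i(M)$ for $i\geq2$. Since $G$
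acts trivially on $\pi_n(X)=\Z^2$, the $n$th Postnikov stage $X_n$ is
the homotopy fiber of a map $BG\to K(\Z^2,n+1)$. This map is the first
$k$-invariant
\[
  k_X=(Q_1,Q_2)\in H^{n+1}(G;\Z^2)=V_m\oplus V_m .
\]
The fundamental classes of the fiber $K(\Z^2,n)$ of $X_n\to BG$
transgress to $Q_1,Q_2$ and pull back to $\alpha_1,\alpha_2$ on $M$.
So in the Serre spectral sequence of the Borel fibration
$M\to EG\times_GM\to BG$, whose total space is homotopy equivalent to
$X$,
\begin{equation}\label{eq:transgression}
  d_{n+1}(\alpha_1)=Q_1,\qquad d_{n+1}(\alpha_2)=Q_2 .
\end{equation}

\begin{definition}
  Two pairs of forms $Q$ and $Q'$, regarded as column vectors, are
  \emph{equivalent} if $Q'=A(Q\circ B)$ for some $A,B\in\GL_2(\F_p)$
  with $\det A=\pm1$.
\end{definition}

\begin{theorem}\label{thm:rigidity}
  Let $n\geq3$ be odd and $2p\geq n+3$. For quotients $X$ and $Y$ of
  $S^n\times S^n$ by free $G$ actions, the following are equivalent.
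  \begin{enumerate}
  \item $X$ and $Y$ are homotopy equivalent.
  \item There are isomorphisms $\pi_1X\cong\pi_1Y$ and
    $\pi_nX\cong\pi_nY$ carrying $k_X$ to $k_Y$.
  \item The pairs $k_X$ and $k_Y$ are equivalent.
  \end{enumerate}
\end{theorem}

We need two lemmas. The first will let us assume that $k_X$ and $k_Y$
are equal. It uses the classical map $S^n\times S^n\to S^n$ of bidegree
$(2,-1)$; compare \cite[Chapter~I]{SE}.

\begin{lemma}\label{lemma:matrices}
  Every $A\in\GL_2(\F_p)$ with $\det A=\pm1$ is induced on
  $\pi_n(M)\otimes\F_p$ by a homeomorphism of $M$.
\end{lemma}

\begin{proof}
  Consider the involution $(x,y)\mapsto(x,\,2\langle x,y\rangle x-y)$
  of $M$. As a function of $y$, its second coordinate has degree
  $(-1)^n=-1$. As a function of $x$ it has degree $2$: it takes the
  value $y$ only at $x=\pm y$, its derivative at $x=y$ is twice the
  identity, and it is invariant under the antipodal map, which
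  preserves orientation. Precomposing the involution with a reflection
  of the second sphere therefore realizes
  $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By
  symmetry, $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$
  is realized too. Since $p$ is odd, these two matrices generate
  $\SL_2(\F_p)$, and the reflection itself has determinant $-1$.
\end{proof}

The second lemma uses two standard facts.
\begin{itemize}
\item For odd $n\geq 3$ and $n<i<n+2p-3$, the group $\pi_i(S^n)$ is
  finite of order prime to $p$ \cite{Serre}. For $n=3$ we need only
  that $\pi_4(S^3)$ and $\pi_5(S^3)$ have order two.
\item Let $E\to E'$ be a fibration with fiber $K(\pi,i)$, where
  $i\geq2$, and let $W$ be a CW complex. A map $W\to E'$ lifts to $E$
  if and only if an obstruction class in $H^{i+1}(W;\pi)$, natural in
  $W$, vanishes. If $H^i(W;\pi)=0$, then any two lifts are homotopic.
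  The coefficients here are local \cite[Chapter~VI]{Whitehead}.
\end{itemize}
The idea that torsion prime to $|G|$ does not obstruct equivariance is
an old one; see for instance \cite{Cooke}.

\begin{lemma}\label{lemma:transfer}
  If $2p\geq n+3$ and $k_X=k_Y$, then $X\simeq Y$.
\end{lemma}

\begin{proof}
  Let $q:M\to X$ be the covering map, and let $h_i:M\to Y\to Y_i$ be
  the covering map of $Y$ followed by the map to its $i$th Postnikov
  stage. For $n\leq i<2n$ we construct maps
  \[
    f_i:X\to Y_i \qquad\text{with}\qquad f_i\,q\simeq h_i ,
  \]
  each a lift of the one before.

  Because $k_X=k_Y$, we may take $X_n=Y_n$. Let $f_n$ be the Postnikov
  map of $X$. The maps $f_nq$ and $h_n$ agree on $\pi_n$, and both lift
  to the universal cover $K(\Z^2,n)$ of $Y_n$. They are homotopic,
  since $H^n(M;\Z^2)=\Hom(\pi_nM,\Z^2)$.

  Now let $n<i<2n$, and suppose that $f_{i-1}$ has been constructed.
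  The fiber of $Y_i\to Y_{i-1}$ is $K(\pi,i)$ with $\pi=\pi_i(S^n)^2$.
  This group is finite of order prime to $p$, because
  $i<2n\leq n+2p-3$. It follows that
  \[
    q^*:H^{i+1}(X;\pi)\to H^{i+1}(M;\pi)
  \]
  is injective, however $G$ acts on $\pi$: its composite with the
  transfer, which sums a cochain over the lifts of each simplex, is
  multiplication by $p^2$. The map $q^*$ sends the obstruction to
  lifting $f_{i-1}$ to the obstruction to lifting $f_{i-1}q$. The
  latter is zero, since lifting the homotopy $h_{i-1}\simeq f_{i-1}q$
  deforms $h_i$ to a lift of $f_{i-1}q$. Hence $f_{i-1}$ has a lift
  $f_i$. As $H^i(M;\pi)=0$, all lifts of $f_{i-1}q$ are homotopic, and
  so $f_iq\simeq h_i$. This completes the induction.

  The obstructions to lifting $f_{2n-1}$ to $Y$ lie in the groups
  $H^{i+1}(X;\pi_iY)$ with $i\geq2n$, which vanish because $X$ is a
  $2n$-manifold. We obtain $f:X\to Y$ which, like $f_n$, is an
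  isomorphism on $\pi_1$ and $\pi_n$. The induced map $M\to M$ of
  universal covers is then an isomorphism on $H^n(M)$, and so on the
  exterior algebra $H^*(M)$ which this group generates. By Whitehead's
  theorem it is a homotopy equivalence. Thus $f$ is an isomorphism on
  all homotopy groups, and is a homotopy equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
  Naturality of the $k$-invariant shows that (1) implies (2), and (2)
  implies (3) because an automorphism of $\Z^2$ has determinant
  $\pm1$.

  Assume (3), say $k_Y=A(k_X\circ B)$. Precompose the action defining
  $X$ with an automorphism of $G$ inducing the substitution $B$, and
  conjugate it by a homeomorphism of $M$ inducing $A$, which
  Lemma~\ref{lemma:matrices} provides. The quotient is unchanged up to
  homeomorphism. Only the identifications $\pi_1X=G$ and $\pi_nX=\Z^2$
  change, and the $k$-invariant becomes $A(k_X\circ B)=k_Y$. Now
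  Lemma~\ref{lemma:transfer} gives (1).
\end{proof}

\section{A restriction on the first $k$-invariant}
\label{section:restriction}

The \emph{resultant} $R(Q)$ of a pair $Q=(Q_1,Q_2)$ of forms of degree
$m$ is the determinant, in the monomial bases, of the Sylvester map
\[
  V_{m-1}\oplus V_{m-1}\to V_{2m-1},\qquad
  (F_1,F_2)\mapsto F_1Q_1+F_2Q_2 .
\]
Both sides have dimension $2m$. This map turns out to be a differential
in the spectral sequence of the Borel fibration.

\begin{proposition}\label{prop:nonzero}
  If $X$ is the quotient of a free $G$ action on $S^n\times S^n$, then
  $R(k_X)\neq0$.
\end{proposition}

\begin{proof}
  The spectral sequence is concentrated in rows $0$, $n$ and $2n$, so
  the only differential into position $(2n,0)$ is
  \[
    d_{n+1}:E_2^{n-1,n}=V_{m-1}\alpha_1\oplus V_{m-1}\alpha_2
    \longrightarrow E_2^{2n,0}=V_{2m-1}.
  \]
  By \eqref{eq:transgression} and the Leibniz rule, this is the
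  Sylvester map of $k_X$. Its cokernel $E_\infty^{2n,0}$ is a finite
  subgroup of $H^{2n}(X)\cong\Z$, and is therefore zero.
\end{proof}

\begin{remark}
  The absence of torsion in $H^{2n}(X)$ is also the idea behind
  \cite[Proposition~4.1]{FT}, where it is applied to one monomial at a
  time. That $Q_1$ and $Q_2$ are coprime is in the spirit of
  Carlsson's work on free actions on $(S^n)^k$ \cite{Carlsson}, and we
  do not claim it as new.
\end{remark}

\section{Constructions}
\label{section:constructions}

From here on $n=3$, so the condition $2p\geq n+3$ holds for every odd
prime. For $r\in\F_p^\times$, let $G$ act on
$S^3\times S^3\subset\C^2\times\C^2$ by
\[
  (s,t)\cdot(z_1,z_2;z_3,z_4)
  =(\zeta^sz_1,\ \zeta^tz_2;\ \zeta^{s+t}z_3,\ \zeta^{s+rt}z_4),
\]
and call the quotient $L_r$. Apart from a rescaled rotation number and
the order of the spheres, these are the examples used in \cite{FT}. We
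compute their $k$-invariants as Euler classes, as is done for other
linear actions in \cite[Section~6]{HU}.

\begin{lemma}\label{lemma:examples}
  This action is free, and $k_{L_r}=\bigl(ab,\ (a+b)(a+rb)\bigr)$.
\end{lemma}

\begin{proof}
  If $(s,t)\neq(0,0)$ fixes a point of the first sphere, then exactly
  one of $s$ and $t$ is zero. In that case $s+t$ and $s+rt$ are both
  nonzero, and no point of the second sphere is fixed.

  Projection to the $i$th sphere maps the Borel fibration to the
  sphere bundle of a sum of two complex line bundles over $BG$. So
  $\alpha_i$ transgresses to the Euler class of that sum, which is the
  product of the two first Chern classes. These classes are $a$ and $b$
  for $i=1$, and $a+b$ and $a+rb$ for $i=2$. Now apply
  \eqref{eq:transgression}.
\end{proof}

\section{The classification for $S^3\times S^3$}
\label{section:classification}

Let $Q=(Q_1,Q_2)$ with $Q_i=x_ia^2+y_iab+z_ib^2$. The coordinates of
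$Q_1\wedge Q_2\in\Lambda^2V_2$ are
\[
  u=x_1y_2-x_2y_1,\qquad v=x_1z_2-x_2z_1,\qquad w=y_1z_2-y_2z_1 .
\]
Both the Jacobian and the resultant of $Q$ are expressed in terms of
them:
\begin{align}
  J(Q)&:=\frac12\det\frac{\partial(Q_1,Q_2)}{\partial(a,b)}
        =ua^2+2v\,ab+wb^2,\label{eq:J}\\
  R(Q)&=\det\begin{pmatrix}
      x_1&y_1&z_1&0\\ 0&x_1&y_1&z_1\\
      x_2&y_2&z_2&0\\ 0&x_2&y_2&z_2
    \end{pmatrix}=v^2-uw.\label{eq:R}
\end{align}
For \eqref{eq:R}, use the Laplace expansion along the first and third
rows. Thus $-R(Q)$ is the determinant of the symmetric matrix of the
form $J(Q)$. These identities belong to classical invariant theory (see
e.g.\ \cite{GY}).

\begin{proposition}\label{prop:forms}
  Two pairs $Q$ and $Q'$ of binary quadratic forms over $\F_p$ with
  nonzero resultants are equivalent if and only if $R(Q')/R(Q)$ is a
  fourth power.
\end{proposition}

\begin{proof}
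  The chain rule gives
  $J(A(Q\circ B))=(\det A)(\det B)\,J(Q)\circ B$. Taking determinants
  of these quadratic forms, we get
  \begin{equation}\label{eq:weight}
    R(A(Q\circ B))=(\det A)^2(\det B)^4\,R(Q).
  \end{equation}
  So the resultants of equivalent pairs differ by a fourth power.

  For the converse, \eqref{eq:weight} lets us assume, after a
  substitution, that $R(Q)=R(Q')=r$. The nondegenerate form $J(Q)$
  takes the value $1$ at some vector $e$. Indeed, in diagonal
  coordinates it is $\lambda s^2+\mu t^2$ with $\lambda\mu\neq0$, and
  the sets of values of $\lambda s^2$ and of $1-\mu t^2$ must meet,
  each having $(p+1)/2$ elements. Choose $e'$ orthogonal to $e$ for
  this form, scaled so that the matrix $B$ with columns $e,e'$ has
  determinant $1$. Then $J(Q\circ B)=J(Q)\circ B$ is diagonal, with
  first entry $1$ and determinant $-r$. Treating $Q'$ in the same way,
  we may assume that
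  \[
    J(Q)=a^2-rb^2=J(Q').
  \]
  By \eqref{eq:J}, this says that
  $Q_1\wedge Q_2=Q_1'\wedge Q_2'\neq0$. Hence $Q$ and $Q'$ are bases of
  the same plane in $V_2$, and $Q'=AQ$ with $\det A=1$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $p$ be an odd prime. The resultant of the first $k$-invariant
  gives a bijection from the set of homotopy types of quotients of
  $S^3\times S^3$ by free $\Zp\times\Zp$ actions to
  $\F_p^\times/(\F_p^\times)^4$. The number of homotopy types is
  therefore four for $p\equiv1\bmod4$ and two for $p\equiv3\bmod4$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:nonzero}, $R(k_X)$ lies in $\F_p^\times$. By
  Theorem~\ref{thm:rigidity} and Proposition~\ref{prop:forms}, two
  quotients are homotopy equivalent exactly when their resultants
  agree modulo fourth powers. The pair in Lemma~\ref{lemma:examples}
  has $(u,v,w)=(-1,0,r)$, so $R(k_{L_r})=r$ and every class occurs.
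  Finally, $\F_p^\times$ is cyclic of order $p-1$, so
  $\F_p^\times/(\F_p^\times)^4$ has order $\gcd(4,p-1)$.
\end{proof}

\section{Products of lens spaces}
\label{section:lens}

The Euler class argument of Lemma~\ref{lemma:examples} shows that
$L(p;1,x)\times L(p;1,y)$ has $k$-invariant $(xa^2,yb^2)$, whose
resultant is $(xy)^2$. Theorem~\ref{thm:main} therefore recovers the
homotopy classification of these products, found for $p>3$ in
\cite[Section~7]{FT} and refined to a homeomorphism classification in
\cite{FT2}.

\begin{corollary}
  A quotient $X$ of $S^3\times S^3$ by a free $G$ action is homotopy
  equivalent to some $L(p;1,x)\times L(p;1,y)$ if and only if $R(k_X)$
  is a square. The products with parameters $(x,y)$ and $(x',y')$ are
  homotopy equivalent if and only if one of $\pm xy/(x'y')$ is a square
  modulo $p$.
\end{corollary}

\begin{proof}
  The values $(xy)^2$ are exactly the nonzero squares, and
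  $(xy)^2=t^4(x'y')^2$ holds if and only if $xy=\pm t^2x'y'$.
\end{proof}

\end{document}
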